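\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonadmissible quotients and Jacquet modules]{On the existence of admissible representations of finite length with nonadmissible Jacquet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a local field of odd characteristic $p$. We construct an admissible mod $p$ representation of length three of a semisimple group over $F$ which has a nonadmissible Jacquet module. We also construct an admissible representation of length two with a nonadmissible quotient. This answers two questions of Abe, Henniart, Herzig, and Vign\'eras. The new ingredient is a highest weight representation of an inner form of $\SL_n(F)$, with $p\mid n$, which has infinitely many independent self-extensions and arbitrarily large modules of relations.
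\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field of residue characteristic $p$, and consider smooth representations of a reductive group over $F$ with coefficients in characteristic $p$. When $F$ has characteristic zero, admissibility passes to quotients and to Jacquet modules. When $F$ has characteristic $p$, both statements fail for general admissible representations \cite[\S4]{AHV19}. Abe, Henniart, Herzig, and Vign\'eras asked whether they hold for admissible representations of finite length \cite[Questions~4 and~5]{AHHV17}. We show that they do not.

\begin{theorem}\label{thm:main}
Let $F$ be a local field of characteristic $p>2$, let $D$ be a central division $F$-algebra of degree divisible by $p$, and let $R$ be a field containing $\overline{\F}_p$.
\begin{enumerate}
\item There is an admissible smooth $R$-representation of $\SL_2(D)$ of length two which has an absolutely irreducible nonadmissible quotient.
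\item There is an admissible smooth $R$-representation of $\SL_2(F)\times\SL_2(D)$ of length three whose Jacquet module for $B\times\SL_2(D)$ is absolutely irreducible and nonadmissible. Here $B$ is a Borel subgroup of $\SL_2(F)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $R$ may be uncountable, the examples do not come from a failure of Schur's lemma. Our construction needs the hypothesis on the degree of $D$. It does not decide the two questions for split groups.
\end{remark}

The known constructions of nonadmissible irreducible representations, which begin with \cite{Le19}, link infinitely many copies of one finite diagram. They give no admissible cover of finite length. If $0\to L\to\pi\to\tau\to0$ is exact with $\pi$ admissible, and $I_1$ is a pro-$p$ Iwahori subgroup, then $\tau^{I_1}\to H^1(I_1,L)$ has finite-dimensional kernel. So we need a representation $L$ of finite length with $H^1(I_1,L)$ infinite-dimensional, and the links must be made inside one admissible representation containing $L$.

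We find $L$ in a tensor power of a Fock space. When $p\mid n$, the scalar loops $t^a$ have trace zero. This produces an admissible extension of $L^{\oplus\infty}$ by $L$ (Proposition~\ref{prop:ext}). We embed it in a representation which is injective for both maximal compact subgroups, and then alter the gluing infinitely often. A relation in the $i$-th copy of $L$, once perturbed, produces the generator of the next copy. The lifts of these generators have unbounded level, so the relations must generate arbitrarily large modules. Proposition~\ref{prop:large} supplies such relations and is the main technical step.

\subsection{Related work}

Nonadmissible irreducible representations were constructed by Le \cite{Le19}, Ghate--Sheth \cite{GS20}, Ghate--Le--Sheth \cite{GLS23}, Le--Singh \cite{LS26}, Huang \cite{Hua26}, and Kozio{\l} \cite{Koz26}. These papers concern \cite[Question~1]{AHHV17}. A negative answer to that question is necessary, but not sufficient, for a negative answer to Question~4. For irreducible admissible representations, Jacquet modules are always admissible \cite[Theorem~1.1]{AHV19}.

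The idea of linking a chain of copies is Le's. We detect weights in induced modules on which the first congruence subgroup acts nontrivially by restricting to a lift of the reductive quotient, a device used in \cite[\S2]{LS26}. Gluing injective envelopes is the method of Pa\v sk\=unas and Breuil--Pa\v sk\=unas \cite{Pas04,BP12}. Lemma~\ref{lem:nil}, and its use to find relations, adapts an argument of Hu for $\GL_2(F)$ \cite{Hu12}. Lemma~\ref{lem:curtis} is an affine form of a theorem of Curtis (compare \cite{Mat96}), and the irreducibility of $L$ is analogous to Steinberg's restriction theorem. It is known that the basic representation of affine $\mathfrak{sl}_n$ degenerates when $p\mid n$ \cite{DKK89}.

\subsection{Notation and conventions}

Let $k:=\overline{\F}_p$ and $F=\F_q((t))$, with $q=p^\ell$ odd. Representations are smooth and over $k$. Let $d$ be the degree of $D$, and put $n:=2d$ and $Q:=q^d$. Write $D=\F_Q((\varpi))$, where $\varpi^d=t$ and $\varpi c=\theta(c)\varpi$ for a generator $\theta$ of $\mathrm{Gal}(\F_Q/\F_q)$. Fix $\F_Q\subset k$.

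Set $G:=\SL_2(D)$, the kernel of the reduced norm, and $\Pi:=\bigl(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\bigr)$. Put
\[
K:=G\cap\GL_2(\mathcal O_D),\qquad K':=\Pi K\Pi^{-1},\qquad I:=K\cap K'.
\]
Then $[K:I]=Q+1$ and $G=K*_IK'$ \cite[II.1]{Ser80}. Thus an action of $G$ is a pair of actions of $K$ and $K'$ which agree on $I$.

Let $K_m\subset K$ be the kernel of reduction modulo $\varpi^m$, and let $I_1$ be the pro-$p$ Sylow subgroup of $I$. Put $\Gamma:=K\cap\GL_2(\F_Q)$, with diagonal subgroup $T$. Then $K=K_1\rtimes\Gamma$ and $I=I_1\rtimes T$. The center of $G$ is $Z=\mu_n(\F_q)\subset T$.

Write $u(c):=\bigl(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\bigr)$, $\bar u(c):=\bigl(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\bigr)$, $s:=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$, and
\[
S:=\sum_{c\in\F_Q}u(c)s\in k[K].
\]
Let $s'$ and $S'$ be the $\Pi$-conjugates of $s$ and $S$. Then $\beta:=ss'=\diag(\varpi,\varpi^{-1})$. The operators $S$ and $S'$ preserve $I_1$-invariants.

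We use the following facts from \cite{CL76}, and their analogues for $K'$.
\begin{itemize}
\item If $z$ is an $I_1$-invariant $T$-eigenvector, then $Sz$ is zero or generates a nontrivial irreducible $K$-representation.
\item Let $\chi$ be a character of $T$ with $\chi(-1)=-1$. Then $\Ind_I^K\chi$ has irreducible cosocle $\sigma_\chi$, which is the unique irreducible representation with $\sigma_\chi^{I_1}\cong\chi$. Its socle is $\sigma_{\chi^s}$ and is generated by $S(1\otimes1)$. Moreover $S^2(1\otimes1)=0$.
\end{itemize}

\section{A Fock module}

\subsection{The representation $L$}

View the column space $D^2$ as a right $\F_Q((t))$-vector space, and let $\V$ be its extension of scalars to $k((t))$. The vectors $\epsilon_i:=\Pi^i\binom01$, for $i\in\mathbb Z$, form a topological $k$-basis, and $t\epsilon_i=\epsilon_{i+n}$. The basis $\epsilon_0,\dots,\epsilon_{n-1}$ gives an embedding $G\subset\SL_n(k((t)))$. Let $\V_m$ be the closed span of the $\epsilon_i$ with $i\ge m$. It is stable under $K$ for even $m$, and under $K'$ for odd $m$.

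For $i\in\mathbb Z/n$, let $e_i$ send $\epsilon_j$ to $\epsilon_{j+1}$ and let $f_i$ send $\epsilon_{j+1}$ to $\epsilon_j$, for $j\equiv i$. Both kill the other basis vectors. For $c\in\F_Q$,
\begin{equation}\label{roots}
u(c)=\prod_{i\text{ even}}\bigl(1+\theta^{-i/2}(c)e_i\bigr),\qquad
\bar u(c)=\prod_{i\text{ even}}\bigl(1+\theta^{-i/2}(c)f_i\bigr).
\end{equation}
Conjugation by $\Pi$ sends $e_i,f_i$ to $e_{i+1},f_{i+1}$.

Let $\mathcal F$ be the semi-infinite wedge space of $\V$. Its basis consists of the symbols $\epsilon_{i_1}\wedge\epsilon_{i_2}\wedge\cdots$ with increasing, eventually consecutive indices. Put $|m\rangle:=\epsilon_m\wedge\epsilon_{m+1}\wedge\cdots$. We recall its standard properties; see \cite{KR87}, where the formulas have integer coefficients.
\begin{itemize}
\item Each $g\in\GL_n(k((t)))$ lifts to an operator on $\mathcal F$ which transforms the wedge and contraction operators by $g$. The lift is unique up to a scalar. The lifts fixing $|m\rangle$ define a representation $\rho_m$ of the stabilizer of $\V_m$, in which each vector is fixed by a congruence subgroup.
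\item Each element of $\mathfrak{gl}_n(k((t)))$ lifts similarly, uniquely up to adding a scalar. For $\xi\in\mathfrak{gl}_n(k)$, the normally ordered lifts $\xi(a)$ of $\xi t^a$ kill any given vector for large $a$, and
\begin{equation}\label{cocycle}
[\xi(a),\eta(a')]=[\xi,\eta](a+a')\pm a\,\delta_{a+a',0}\operatorname{tr}(\xi\eta).
\end{equation}
\item The lifts $E_i,F_i$ of $e_i,f_i$ have divided powers, which define a rational action of the $i$-th copy of $\SL_2$. For $i\ne i'$, the operators $E_i^{(m)}$ and $F_{i'}^{(m')}$ commute.
\item The space $\mathcal F$ is $\mathbb Z^n$-graded. Each $|m\rangle$ has degree zero, and $F_i$ raises, while $E_i$ lowers, the $i$-th coordinate by one. We call the sum of the coordinates the \emph{height}.
\end{itemize}

Let $\g$ be the Lie algebra of all lifts of elements of $\mathfrak{sl}_n(k((t)))$. It acts on $\mathcal F^{\otimes(p-1)}$ by the Leibniz rule, so that $1\in\g$ acts by $p-1\ne0$. Put
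\[
v_0:=|1\rangle\otimes|0\rangle^{\otimes(p-2)},\qquad v_j:=|0\rangle^{\otimes(p-1)}\quad(0<j<\ell).
\]
Consider the module generated by $v_j$ under all the $E_i^{(m)}$ and $F_i^{(m)}$. Let $\Lambda_j$ be its quotient by its largest proper graded submodule. It is defined over $\F_p$, and is generated from $v_j$ by the $F_i^{(m)}$.

The $e_i,f_i$ generate $\mathfrak{sl}_n(k[t^{\pm1}])$, and the $n$ copies of $\SL_2$ generate $\SL_n(k[t^{\pm1}])$. By density, $\g$, $\rho_0(K)$, and $\rho_1(K')$ act on $\Lambda_j$.

\begin{lemma}\label{lem:curtis}
The common kernel of the $E_i$ on $\Lambda_j$ is $kv_j$, and $\Lambda_j=kv_j+\sum_iF_i\Lambda_j$. For $a\ne0$, the lift $z_a:=\mathrm{Id}(a)$ of $t^a$ lies in $\g$ and kills $\Lambda_j$.
\end{lemma}

\begin{proof}
Since $n\geq3$, the $e_i$ generate the Lie algebra of all traceless polynomial matrices which send each $\V_m$ into $\V_{m+1}$. The $E_i$ therefore generate the span of the homogeneous lifts of these matrices. This span is normalized by the operators $\sum_mc^mE_i^{(m)}$. So the common kernel of the $E_i$ is graded and stable under all the $E_i^{(m)}$.

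Suppose that it contains a homogeneous $x\neq0$ of positive height, and choose this height minimal. As $x$ does not generate a proper submodule, $E_i^{(m)}x\neq0$ for some $i$ and some $m\ge1$. By minimality $E_i^{(m)}x\in kv_j$, so $x$ is a multiple of $F_i^{(m)}v_j$. If $w\le p-1$ is the weight of $v_j$ for the $i$-th $\SL_2$, then $m\le w$ and
\[
E_iF_i^{(m)}v_j=(w-m+1)F_i^{(m-1)}v_j\ne0.
\]
This is a contradiction.

In the same way, the elements of the graded dual which kill $\sum_iF_i\Lambda_j$ are stable under composition with the $F_i^{(m)}$. One of minimal positive height would be nonzero on some $F_i^{(m)}v_j$ with $1\le m<p$. But this vector lies in $F_i\Lambda_j$. This proves the second assertion.

Finally, $z_a\in\g$ because $p\mid n$, and $z_a$ is central in $\g$ by \eqref{cocycle}. Hence $z_av_j$ has nonzero degree and is killed by all the $E_i$. So $z_av_j=0$, and then $z_a\Lambda_j=0$ by the second assertion.
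\end{proof}

Let $\Lambda_j^{(j)}$ denote the twist of $\Lambda_j$ by the $p^j$-th power map, and set
\[
L:=\Lambda_0\otimes\Lambda_1^{(1)}\otimes\cdots\otimes\Lambda_{\ell-1}^{(\ell-1)},\qquad v:=v_0\otimes\cdots\otimes v_{\ell-1}.
\]
Write $E_{i,j},F_{i,j}$ for $E_i,F_i$ acting on the $j$-th factor. We let $\g$ act on $L$ through $\Lambda_0$.

Let $\psi_m$ be the character of $I$ on $\V_m/\V_{m+1}$. On $\mathcal F$ we have $\rho_1|_I=\psi_0\rho_0|_I$, so on $L$ we have $\rho_1|_I=\psi_0^{q-1}\rho_0|_I$. Let $\delta$ be the determinant of $K$ on $\V_0/\V_2$, and $\delta'$ that of $K'$ on $\V_1/\V_3$. On $I$,
\[
\delta/\delta'=\psi_0/\psi_2=\psi_0^{1-q^w}
\]
for some $w$ prime to $d$. Since $\gcd(q^w-1,Q-1)=q-1$, there is an integer $c$ with $(\delta/\delta')^c=\psi_0^{q-1}$. The actions $\delta^c\rho_0$ of $K$ and $\delta'^c\rho_1$ of $K'$ then agree on $I$. This makes $L$ a smooth $G$-representation. It has a central character $\zeta$, and $\zeta(-1)=-1$.

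\begin{proposition}\label{prop:ext}
There is an exact sequence $0\to L\to\widetilde L\to\bigoplus_{\mathbb N}L\to0$ of smooth $G$-representations with central character $\zeta$, such that $\widetilde L^{I_1}=kv$.
\end{proposition}

\begin{proof}
Let $\eta:=\diag(1,0,\dots,0)\in\mathfrak{gl}_n(k)$, and set
\[
\widetilde\g:=\g\oplus\bigoplus_{a>0,\ p\nmid a}k\,\eta(-a).
\]
Conjugation preserves traces, so $G$ acts on $\widetilde\g$, and acts trivially on $\widetilde\g/\g$. The action map $\g\otimes L\to L$ is surjective and $G$-equivariant. Define
\[
\widetilde L:=(\widetilde\g\otimes L)/\ker(\g\otimes L\to L)=L\oplus\bigoplus_a\eta(-a)\otimes L.
\]
This gives the exact sequence. For $x\in L$, we have $(g\eta(-a)g^{-1}-\eta(-a))x=0$ for $g$ near $1$, since this holds on $\mathcal F$. Thus $\widetilde L$ is smooth.

The Lie algebra $\g$ acts on $\widetilde L$, and so do the $E_{i,j}$. By \eqref{cocycle} and Lemma~\ref{lem:curtis}, for $a'>0$ the element $z_{a'}$ kills $L$ and sends $\eta(-a)\otimes x$ to $\pm a\,\delta_{a,a'}x$. It also lies in the Lie algebra generated by the $E_i$. So the common kernel of the $E_{i,j}$ is contained in $L$, and it equals $kv$ by Lemma~\ref{lem:curtis}.

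Grade $\widetilde L$ by total height. Let $x\in\widetilde L^{I_1}$ have top component $x'$. By \eqref{roots}, the equation $(u(c)-1)x=0$ gives
\[
\sum_{i\text{ even}}\ \sum_{j<\ell}\theta^{-i/2}(c)^{p^j}E_{i,j}x'=0\qquad(c\in\F_Q).
\]
The coefficients are the distinct embeddings of $\F_Q$ in $k$, so they are linearly independent. Hence $E_{i,j}x'=0$ for even $i$. Using $\Pi u(c)\Pi^{-1}$ gives the same for odd $i$. Thus $x=x'\in kv$.
\end{proof}

\subsection{Generation}

If a pure tensor in $L$ has degree $(m_{i,j})_i$ in the $j$-th factor, give it the bidegree $(\mu,\nu)$, where
\[
\mu:=\sum_{i\text{ even},\,j}p^jm_{i,j},\qquad \nu:=\sum_{i\text{ odd},\,j}p^jm_{i,j}.
\]
The sums of its weights for the even and for the odd copies of $\SL_2$ are, respectively,
\[
\lambda:=1+2(\nu-\mu)\qquad\text{and}\qquad\lambda':=q-2-2(\nu-\mu).
\]
Both are odd, and $\lambda+\lambda'=q-1$. We have
\begin{equation}\label{weyl}
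sL_{\mu,\nu}=L_{\mu+\lambda,\nu},\qquad s'L_{\mu,\nu}=L_{\mu,\nu+\lambda'}.
\end{equation}
The group $I$ raises neither $\mu$ nor $\nu$. For $b\ge0$, put
\[
X_b:=L_{\nu\le b},\qquad X_b^+:=L_{\nu\le b}+L_{\mu\le b-q}.
\]
By \eqref{weyl}, these spaces are finite-dimensional. The first is $K$-stable and the second is $I$-stable. The space $X_0=kv\oplus k\,sv$ is an irreducible $K$-representation.

\begin{lemma}\label{lem:gen}
Let $W\subseteq L$ be a $K'$-stable subspace containing $v$, such that $W\cap X_b$ is $K$-stable. Then $X_b^+\subseteq W$.
\end{lemma}

\begin{proof}
We show by induction on $\mu+\nu$ that $L_{\mu,\nu}\subseteq W$ whenever $\nu\le b$ or $\mu\le b-q$. Assume $\mu+\nu>0$. If $\lambda'<0$, apply \eqref{weyl}. If $\lambda<0$, then $\nu<\mu$, so $\nu\le b$, and we again apply \eqref{weyl}. In the remaining case $1\le\lambda,\lambda'\le q-2$. Then $\nu<\mu+q$, so $\nu\le b$.

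Let $F_i^{[m]}$ be the coefficient of $c^m$ in the algebraic action of $1+cf_i$ on $L$. Fix $j<\ell$ and $x\in L_{\mu-p^j,\nu}\subseteq W$. For $c\in\F_Q$, the space $W$ contains $\bar u(c)x=\sum_{a\geq0}x_a(c)$, where
\[
x_a(c):=\sum_{\sum m_i=a}\ \Bigl(\prod_{i\text{ even}}\theta^{-i/2}(c)^{m_i}F_i^{[m_i]}\Bigr)x\in L_{\mu-p^j+a,\nu}.
\]
The terms with $a<p^j$ lie in $W$ by induction. So do those with $a>p^j+\lambda$, by induction and \eqref{weyl}. The remaining $\lambda+1$ values of $a$ are distinct modulo $q-1$, and $x_a(c'c)=c'^ax_a(c)$ for $c'\in\F_q^\times$. Therefore $x_{p^j}(c)\in W$.

Since $p^j<q$, the coefficients in $x_{p^j}(c)$ are distinct powers $c^w$ with $0<w<Q$. They are linearly independent functions on $\F_Q$. Hence $F_i^{[p^j]}L_{\mu-p^j,\nu}\subseteq W$ for even $i$. The same argument for $K'$ gives $F_i^{[p^j]}L_{\mu,\nu-p^j}\subseteq W$ for odd $i$.

Suppose that a nonzero functional $\phi$ on $L_{\mu,\nu}$ kills all these subspaces. Let $h\geq1$ be the greatest total height on which $\phi$ is nonzero. The operator $F_i^{[p^j]}-F_{i,j}$ is a sum of terms which raise the height by at least two. So $\phi(F_{i,j}x)=0$ for $x$ of height $h-1$. By Lemma~\ref{lem:curtis}, such vectors $F_{i,j}x$ span the part of $L_{\mu,\nu}$ of height $h$. This is a contradiction.
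\end{proof}

Every nonzero subrepresentation of $L$ contains $v$, by Proposition~\ref{prop:ext}. Lemma~\ref{lem:gen} now shows that $L$ is irreducible. It is admissible, and $\End_G(L)=k$.

\subsection{Relations}

The Lie algebra $\mathfrak s:=\mathfrak{sl}_n(k)/k\,\mathrm{Id}$ is simple. By Lemma~\ref{lem:curtis}, the operator $\xi(a)$ on $L$ is well defined for $\xi\in\mathfrak s$ and $a\neq0$.

\begin{lemma}\label{lem:free}
Let $Y\subset L$ be finite-dimensional and let $M\ge0$. For all large $a$, the map
\[
\Bigl(\bigoplus_{i=0}^M\mathfrak s\,t^i\Bigr)\otimes Y\longrightarrow L,\qquad \xi t^i\otimes x\longmapsto\xi(i-a)x
\]
is injective.
\end{lemma}

\begin{proof}
For $a>M$, denote this map by $w\mapsto w_a$. Choose $C\geq1$ such that $\mathfrak s(a')Y=0$ for $a'\ge C$. Suppose that $w\neq0$ and $w_a=0$. If $C\le a'<a-M$, applying $\eta(a')$ gives $(\operatorname{ad}\eta\cdot w)_{a-a'}=0$ for all $\eta\in\mathfrak s$.

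By Burnside's theorem, $\End_k(\mathfrak s)$ is spanned by the nonempty products of at most $n^4$ operators $\operatorname{ad}\eta$. Hence $(\phi w)_{a'}=0$ for all $\phi\in\End_k(\mathfrak s)$ and all $a'$ with $M<a'\le a-Cn^4$.

Let $\xi:=\diag(1,-1,0,\dots,0)$. Choose $\phi$ so that $\phi w=\sum_i\xi t^i\otimes x_i$ with some $x_{i_0}\ne0$. If $a$ is large in terms of $C$ and $M$, we can choose $a'$ in the above range with $a'-i_0\ge C$ and $p\nmid a'-i_0$. Applying $\xi(a'-i_0)$ to $(\phi w)_{a'}=0$ gives $2(a'-i_0)x_{i_0}=0$, by \eqref{cocycle}. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:large}
Let $m\ge1$. For arbitrarily large $b$, there are an element
\[
r\in\ker\bigl(\Ind_I^K(X_b^+/X_b)\to L/X_b\bigr)
\]
and a $K$-map $k[K]r\to\Ind_{ZK_m}^K\zeta$ sending $r$ to $1\otimes1$.
\end{proposition}

\begin{proof}
Grade $\V$ by placing $\epsilon_{2i}$ and $\epsilon_{2i+1}$ in degree $i$. This grades $\pp:=\mathfrak s((t))$, with $t$ in degree $d$. The group $K$ preserves each $\pp_{\ge i}$, and $\Gamma$ preserves each $\pp_i$. The homogeneous lift of an element of $\pp_i$ lowers $\nu$ by $i$. The weight $\lambda$ gives a second grading of $\pp$, with values $0,\pm2$.

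\medskip\noindent\textbf{Step 1.}
\textit{Given $\kappa,M\ge1$, let $\mathcal T$ be the quotient of $(\pp_{\ge0}/\pp_{\geq M})^{\otimes\kappa}\otimes X_0$ by its part of total degree at least $M$. For arbitrarily large $b$, there is a $K$-embedding $\mathcal T\hookrightarrow X_{b+M}/X_b$ which preserves $\lambda$.}

\medskip
By Lemma~\ref{lem:free}, we can successively choose large integers $a_\kappa,\dots,a_1>M$ such that
\[
\xi_1\otimes\cdots\otimes\xi_\kappa\otimes x\longmapsto(t^{-a_1}\xi_1)\cdots(t^{-a_\kappa}\xi_\kappa)x
\]
is injective on $(\pp_0\oplus\dots\oplus\pp_{M-1})^{\otimes\kappa}\otimes X_0$. Put $b:=d\sum_i a_i-M$. Tensors of total degree $w$ map into $L_{\nu=b+M-w}$, so we obtain an injection $\mathcal T\to X_{b+M}/X_b$.

Conjugating the operator $t^{-a_i}\xi_i$ by $g\in K$ gives the operator attached to $g\xi_ig^{-1}$ modulo $\pp_{\ge M}$, plus an error. The error, including its scalar term, raises $\nu$ by at most $da_i-M$. Its contribution therefore lies in $X_b$, and the injection is $K$-equivariant.

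\medskip\noindent\textbf{Step 2.}
\textit{Choice of a vector with independent translates.}

\medskip
For $m'\geq1$, let $H\subseteq K$ be the open subgroup acting by scalars on $P:=\pp_{\ge0}/\pp_{\ge m'}$. An element which lies in $H$ for every $m'$ acts on the Lie algebra $\pp$ by a scalar, hence trivially. It then commutes with all nilpotent matrices, so it lies in $Z$. By compactness, we may fix $m'$ such that $H\subseteq ZK_m$. Then $H=Z\times(H\cap K_m)$ acts trivially on $P$.

Since $k$ is infinite, there is $y\in P$ whose line has stabilizer $H$. Put $\kappa_1:=[K:H]$ and $\mathbf y:=y^{\otimes\kappa_1}$. The vectors $g\mathbf y$, for $g\in K/H$, are linearly independent. Indeed, a product of $\kappa_1$ linear forms can be chosen to vanish on all the $gy$ except a prescribed one. Put $M:=m'\kappa_1$.

\medskip\noindent\textbf{Step 3.}
\textit{Construction of $r$.}

\medskip
Let $P':=\pp_0^{\otimes\kappa_2}\otimes X_0$, a representation of $K/K_1=\Gamma$. Let $P'_+$ be its part with $\lambda\ge1+2(M+q+\kappa_1)$. The weights of $\pp_0$ are symmetric about zero and are not all zero. By the central limit theorem, $\dim P'_+/\dim P'\to1/2$ as $\kappa_2\to\infty$. Fix $\kappa_2$ with $(Q+1)\dim P'_+>\dim P'$.

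Let $\gamma$ run over representatives in $\Gamma$ of $K/I$. There are $w_\gamma\in P'_+$, not all zero, with $\sum_\gamma\gamma w_\gamma=0$. Apply Step~1 with $\kappa=\kappa_1+\kappa_2$. The space $P^{\otimes\kappa_1}\otimes P'$ is a $K$-quotient of $\mathcal T$, and the grading gives a $\Gamma$-equivariant section. Using this section, put
\[
x_\gamma:=\gamma^{-1}\mathbf y\otimes w_\gamma\in\mathcal T\subseteq L/X_b.
\]
The components of $x_\gamma$ have $\nu\le b+M$ and $\lambda\ge1+2(M+q)$. Hence they have $\mu\le b-q$, so $x_\gamma\in X_b^+/X_b$. Also $\sum_\gamma\gamma x_\gamma=0$. Thus $r:=\sum_\gamma\gamma\otimes x_\gamma$ lies in the stated kernel.

Consider the $K$-map
\[
\Ind_I^K\mathcal T\cong\mathcal T\otimes k[K/I]\longrightarrow P^{\otimes\kappa_1}\otimes P'\otimes k[K/I].
\]
It sends $r$ to $\mathbf y\otimes r_0$, where $r_0=\sum_\gamma\gamma w_\gamma\otimes[\gamma]\ne0$. The group $H$ acts on this vector through the character $\zeta$ of $ZK_m/K_m$. Its translates by $K/H$ are independent, by Step~2. So it generates $\Ind_H^K\zeta$, which surjects onto $\Ind_{ZK_m}^K\zeta$.
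\end{proof}

\section{Construction of the diagram}

Let $\chi_0$ be the character of $T$ on $v$, and let $\mathcal X$ be its orbit under $\langle s,s'\rangle$. Note that $\beta^d=\diag(t,t^{-1})$ centralizes $T$. In $\widetilde L\oplus L$, write $v$ for $(v,0)$ and $y_1$ for $(0,v)$.

\begin{proposition}\label{prop:hull}
There is an admissible $G$-representation $\Omega\supseteq\widetilde L\oplus L$ with central character $\zeta$ such that:
\begin{enumerate}
\item $\Omega$ is injective as a smooth representation of $K$ and of $K'$;
\item $SS'$ is nilpotent on $\Omega^{I_1}$;
\item for each $\chi\in\mathcal X$ and $H\in\{K,K'\}$, some $\chi$-eigenvector in $\Omega^{I_1}$ generates an irreducible $H$-representation and is sent to $y_1$ by a word in $S,S'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J:=(\Ind_Z^K\zeta)^{\oplus m}$ and $J':=(\Ind_Z^{K'}\zeta)^{\oplus m}$, with $m$ large. They are injective, since $p\nmid|Z|$. By Proposition~\ref{prop:ext}, we can embed $\widetilde L\oplus L$ in $J$ over $K$, and in $J'$ over $K'$. Each character of $T$ extending $\zeta$ has multiplicity $(Q+1)m$ in both $J^{I_1}$ and $J'^{I_1}$.

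On $J^{I_1}$ we have $S^2=0$. By injectivity, the image of $S$ is the space of $I_1$-invariants of the socle. So $J^{I_1}$ has a basis of $T$-eigenvectors consisting of \emph{sources}, \emph{targets}, and other vectors, where $S$ maps the sources bijectively to the targets and kills the rest. There are at least $m$ sources and $m$ targets of each character. Choose a similar basis of $J'^{I_1}$ for $S'$. Since $L^{I_1}=kv$, the vectors $v,y_1$ lie in both socles, and we take them to be targets on both sides.

We choose a character-preserving matching of the two bases. The matched pairs are the vertices of a directed graph, with an arrow from each source to its target. Every directed path alternates between $S$-arrows and $S'$-arrows.

First match $v$ with $v$ and $y_1$ with $y_1$. Match the $S$-source of $y_1$ with an unused $S'$-target. Match the source of that target with an unused $S$-target, and continue until there is a path of length $2d$ ending at $y_1$. Build a second such path, starting from the $S'$-source of $y_1$. On these two paths, every $\chi\in\mathcal X$ occurs both as an $S$-target and as an $S'$-target. This will give (3). None of these vertices lies on a directed cycle.

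Complete the matching so that the number of directed cycles is minimal. Suppose that there is a cycle. It contains a vertex $(x,x')$ with $x$ an $S$-target and $x'$ an $S'$-source. As $m$ is large, there is an unprescribed vertex $(w,w')$ of the same character with $w$ an $S$-source. Replace these two vertices by $(x,w')$ and $(w,x')$.

No arrow enters $(w,x')$. A cycle through $(x,w')$ would enter it by the $S$-arrow. Traced backwards, it would follow the old cycle until it reached $(w,x')$, which is impossible. So the number of cycles has decreased. Hence there are no cycles, which will give (2).

The matching and the identity of $\widetilde L\oplus L$ define an $I$-map $J^{I_1}+(\widetilde L\oplus L)\to J'$. Extend it to an $I$-map $J\to J'$. This is a map of injective $I$-representations which is bijective on $I_1$-invariants, so it is an isomorphism. Transporting the action of $K'$ to $\Omega:=J$ completes the proof.
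\end{proof}

The next lemma holds for every $D$, including $D=F$.

\begin{lemma}\label{lem:nil}
Let $W$ be a smooth $G$-representation. If $SS'$ is nilpotent on $W^{I_1}$, then it is locally nilpotent on $W$.
\end{lemma}

\begin{proof}
Put $\Phi:=SS'$, $N_j:=u(\varpi^j\mathcal O_D)$, and $\overline N_j:=\bar u(\varpi^j\mathcal O_D)$. Let $T_1$ be the diagonal subgroup of $I_1$. Since $F$ has characteristic $p$, the set $A_j:=u\bigl(\sum_{0\le i<2j}\F_Q\varpi^i\bigr)$ is a group. We have
\begin{equation}\label{Phi}
N_0=A_j\times\beta^jN_0\beta^{-j},\qquad \Phi^j=\sum_{g\in A_j}g\beta^j.
\end{equation}

Suppose first that $x$ is fixed by $N_0T_1\overline N_j$, with $j\geq1$, and put $j':=\max(1,j-2)$. Then $\beta x$ is fixed by $N_2T_1\overline N_{j'}$, whose cosets in $N_0T_1\overline N_{j'}$ are represented by $A_1$. So $\Phi x$ is fixed by $N_0T_1\overline N_{j'}$. Iterating, we reach $W^{I_1}$. Thus $\Phi$ is locally nilpotent on $W^{N_0T_1}$.

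For $x\in W^{N_0}$, use induction on $\dim k[T_1]x$. For large $j$, the operator $\Phi^j$ kills $(g-1)x$ for all $g\in T_1$. Since $g\Phi^jx=\Phi^j(\beta^{-j}g\beta^j)x$, we get $\Phi^jx\in W^{N_0T_1}$.

For general $x$, use induction on $\dim k[N_0]x$. For large $j$, the operator $\Phi^j$ kills $(g-1)x$ for all $g\in N_0$. As $N_0$ is abelian, \eqref{Phi} shows that $\Phi^jx$ is fixed by $\beta^jN_0\beta^{-j}$ and by $A_j$. So $\Phi^jx\in W^{N_0}$.
\end{proof}

\begin{lemma}\label{lem:rel}
Let $W\neq0$ be a smooth $G$-representation with central character $\zeta$, on which $SS'$ is locally nilpotent. Suppose that it is generated by a finite-dimensional $I$-stable subspace $W_0$. Put $W_j:=k[H_j]W_{j-1}$, where $H_j$ is $K$ for odd $j$ and $K'$ for even $j$. Then for infinitely many $j\geq2$, the representation
\[
\ker\bigl(\Ind_I^{H_{j+1}}(W_j/W_{j-1})\to W/W_{j-1}\bigr)
\]
has an irreducible subquotient whose $I_1$-invariants have character in $\mathcal X$.
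\end{lemma}

\begin{proof}
We first show that the $\chi_0$-eigenspace of $T$ in $W$ is infinite-dimensional. Put $F':=\F_Q((t))\subset D$. A smooth vector fixed by $u(F')$ is fixed by $\SL_2(F')$, which contains $-1$. Thus $W^{u(F')}=0$.

Let $\alpha(\diag(c,c')):=c/c'$. The augmentation ideal of each $k[u(\F_Qt^i)]$ is generated by $T$-eigenvectors with characters of the form $\alpha^{p^j}$. So for a nonzero $\chi$-eigenvector $x$, there are arbitrarily long products of such elements which do not kill $x$. The factors commute, and a long product has at least $Q$ factors with the same character. Taking subproducts, we see that every $\chi\alpha^i$ occurs in $W$.

The same holds for the $\Pi$-conjugate $\alpha'(\diag(c,c'))=\theta^{-1}(c')/c$. Since $\ker\alpha\cap\ker\alpha'=Z$, the character $\chi_0$ occurs. Its eigenspace is stable under $\beta^d$. If it were finite-dimensional, it would be fixed by an open subgroup of $u(F')$ and by all its $\beta^d$-conjugates, hence by $u(F')$. So it is infinite-dimensional.

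Consequently, for arbitrarily large $j$ there is a $\chi_0$-eigenvector in $W_j\setminus W_{j-1}$. Apply $S$ and $S'$ to it alternately, starting with the one in $k[H_{j+1}]$. The result is eventually zero. After increasing $j$, we obtain an eigenvector $x\in W_j\setminus W_{j-1}$ whose next image lies in $W_j$.

Say that $H_{j+1}=K$; the other case is the same. Then
\[
\sum_{c\in\F_Q}u(c)s\otimes x-1\otimes Sx
\]
is a nonzero element of the kernel. It is fixed by $u(\F_Q)$, and $T$ acts on it by some $\chi\in\mathcal X$. The $\Gamma$-representation which it generates therefore has $\sigma_\chi$ as a quotient. Since $K=K_1\rtimes\Gamma$, the kernel has the same composition factors over $\Gamma$ as over $K$.
\end{proof}

\section{The irreducible quotient}

Fix $\Omega$ as in Proposition~\ref{prop:hull}, and put $V:=\Omega/L$, where $L\subset\widetilde L$. The image of $\widetilde L\oplus L$ in $V$ is $\bigoplus_{i\ge1}V_i$, where $V_i\cong L$ and $V_1$ comes from the second summand. Let $y_i\in V_i$ correspond to $v$. Put $V_{\ge i}:=\bigoplus_{j\ge i}V_j$, and let $\Omega_{\ge i}$ be its preimage in $\Omega$.

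We keep the action of $I$ fixed and vary its extension to $G$. Two extensions \emph{agree on} a subspace $Y$ if every element of $K\cup K'$ acts in the same way on each vector of $Y$. An extension is \emph{$i$-good} if it is injective over $K$ and over $K'$, and agrees with the original one on $\Omega^{I_1}+\Omega_{\ge i}$. An $i$-good extension has properties (1)--(3) of Proposition~\ref{prop:hull}, and it induces an action of $G$ on $V$.

The group $G$ is generated by $K\cup K'$. So any identity $\xi y=y'$, with $\xi\in k[G]$ and $y,y'\in V$, persists for all extensions which agree with the given one on $L$ and on a suitable finite-dimensional subspace.

\begin{lemma}\label{lem:modify}
Fix an extension which is injective over $K$ and $K'$, and let $H\in\{K,K'\}$. Let $X,Y\subseteq\Omega$ be $H$-stable and let $X^+\supseteq X$ be $I$-stable. Assume that $\Omega^{I_1}\subseteq Y$ and $X^+\cap(X+Y)=X$.

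Let $x_\gamma\in X^+$ be finitely many vectors, indexed by elements $\gamma\in H$, with $\sum\gamma x_\gamma\in X$. Put $r:=\sum\gamma\otimes x_\gamma\in\Ind_I^H(X^+/X)$. Suppose that an $H$-map $k[H]r\to\Omega$ sends $r$ to some $w\in Y$. Then the action of $H$ is conjugate, by an $I$-automorphism of $\Omega$, to an action $*$ which is unchanged on $X+Y$ and satisfies
\[
\sum\gamma*x_\gamma=\sum\gamma x_\gamma+w.
\]
\end{lemma}

\begin{proof}
By injectivity, the given map extends to $\Ind_I^H(X^+/X)$. This gives an $I$-map $h:X^+/X\to\Omega$ with $\sum\gamma h(x_\gamma)=w$. The space $X^+/X$ embeds in $\Omega/(X+Y)$, and $\Omega$ is injective over $I$. So $h$ extends to an $I$-endomorphism of $\Omega$ which kills $X+Y$.

The map $1+h$ is injective, since it is the identity on $\Omega^{I_1}$. It is bijective, since it preserves each finite-dimensional space $\Omega^{K_m}$. Put $\gamma*x:=(1+h)^{-1}\gamma(1+h)x$. The formula follows because $\sum\gamma x_\gamma+w\in X+Y$.
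\end{proof}

When we apply this lemma, we leave the action of the other maximal compact subgroup unchanged.

\begin{lemma}\label{lem:up}
Fix an $i$-good extension and a finite-dimensional $Y\subset\Omega$. Let $V'\subseteq V$ be a subrepresentation with $V_{\ge i+1}\subseteq V'$ and $V'\cap V_i=0$. There is an $(i+1)$-good extension, agreeing with the given one on $Y$ and on the preimage of $V'$, for which some $\xi_i\in k[G]$ satisfies
\begin{equation}\label{link}
\xi_iv=0\ \text{ in }L,\qquad \xi_iy_i=y_{i+1}+sy_i\ \text{ in }V.
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in\Omega$ lift $y_{i+1}+sy_i$, and choose $m$ with $w\in\Omega^{K_m}$. Enlarge $Y$ so that it is $K$-stable and contains $w$ and $\Omega^{I_1}$. Let $\overline Y$ be its image in $V$.

Identify $V_i$ with $L$. The space $V_i\cap(V'+\overline Y)$ is finite-dimensional. Choose $b$ and $r$ as in Proposition~\ref{prop:large}, with $b$ so large that $X_b$ contains this space. Write $r=\sum\gamma\otimes x_\gamma$ with $x_\gamma\in X_b^+$. There is a $K$-map sending $r$ to $w$. Apply Lemma~\ref{lem:modify} to the preimages of $X_b$, $X_b^+$, and $V'+\overline Y$.

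Let $C\subseteq L\oplus V$ be the subrepresentation generated by $(v,y_i)$, for the new action on $V$. The action of $K'$ is unchanged, and so is that of $K$ on $X_b$. Hence Lemma~\ref{lem:gen} applies to $\{x\in L:(x,x)\in C\}$, and this space contains $X_b^+$. So $C$ contains
\[
\sum\gamma\cdot(x_\gamma,x_\gamma)-\Bigl(\sum\gamma x_\gamma,\sum\gamma x_\gamma\Bigr)=(0,\,y_{i+1}+sy_i).\qedhere
\]
\end{proof}

Whenever \eqref{link} holds, we have $y_{i+1}\in k[G]y_i$ and
\begin{equation}\label{nohom}
\Hom_G(k[G]y_i,L)=0.
\end{equation}
Indeed, such a map sends $y_i$ and $y_{i+1}$ to multiples $cv$ and $c'v$ of $v$. Then \eqref{link} gives $c'v+c\,sv=0$, so $c=0$.

\begin{lemma}\label{lem:down}
Fix an $i$-good extension for which \eqref{link} holds with index $1$. Let $Y\subset\Omega$ be finite-dimensional and let $y\in V\setminus V_{\ge i}$. There is an $i$-good extension, agreeing with the given one on $Y$, for which $y_1\in k[G]y$.
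\end{lemma}

\begin{proof}
Enlarge $Y$ so that it contains $\Omega^{I_1}$ and guarantees \eqref{link} with index $1$. Let $W$ be the subrepresentation of $\Omega/\Omega_{\ge i}$ generated by $y$, and put $W_0:=k[I]y$. By Lemma~\ref{lem:nil}, we may apply Lemma~\ref{lem:rel}. Choose $j$ as in that lemma, so large that $W_{j-1}$ contains the intersection of $W$ with the image of $k[K]Y+k[K']Y$.

Put $H:=H_{j+1}$. There is an element $r$ of the kernel in Lemma~\ref{lem:rel}, and an $H$-map $k[H]r\to\Omega$ which sends $r$ to one of the vectors $w$ of Proposition~\ref{prop:hull}(3). Apply Lemma~\ref{lem:modify} to the preimages of $W_{j-1}$ and $W_j$, and to $k[H]Y$.

The construction of $W_j$ from $y$ uses the action of $H$ only on $W_{j-1}$. So, for the new action on $\Omega/\Omega_{\ge i}$, the subrepresentation generated by $y$ still contains $W_j$. It therefore contains the image of $w$, and hence that of $y_1$. Thus $y_1\in k[G]y+V_{\ge i}$ in $V$.

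The representation $(k[G]y+V_{\ge i})/k[G]y$ is a direct sum of copies of $L$. By \eqref{nohom}, the image of $y_1$ in it is zero.
\end{proof}

\begin{theorem}\label{thm:quot}
There is an exact sequence $0\to L\to\pi\to\tau\to0$ of smooth $G$-representations such that $\pi$ is admissible, $\tau$ is irreducible and nonadmissible, and $\End_G(\tau)=k$.
\end{theorem}

\begin{proof}
The set $\Omega$ is countable. Enumerate $V^{I_1}$, which does not depend on the extension, as $w_1,w_2,\dots$. We construct a sequence of extensions in stages. Each change is required to agree with the preceding extension on a finite-dimensional subspace. We choose these subspaces to be increasing, to exhaust $\Omega$, and to preserve all identities recorded so far.

At the start of stage $i$, the extension is $i$-good and \eqref{link} has been recorded for all smaller indices. The original extension is $1$-good.

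If $i\ge2$, first apply Lemma~\ref{lem:down} to each of $w_1,\dots,w_i$ which is not in $V_{\ge i}$. For each such $w_j$, record an identity showing that $y_1\in k[G]w_j$.

Next choose $\eta_i\in k[G]$ with $\eta_iy_1=y_i$, and put $y':=\eta_iw_i$. Record both identities. At this point $y_i$ and $v$ have the same annihilator $\mathfrak a$ in $k[G]$. There are two cases.

\medskip\noindent\emph{Case 1: the annihilator of $y'$ is not $\mathfrak a$.} Choose an element of $k[G]$ which kills exactly one of $y_i$ and $y'$, and record its values on both. Apply Lemma~\ref{lem:up} with $V'=V_{\ge i+1}$, and record \eqref{link}.

\medskip\noindent\emph{Case 2: the annihilator of $y'$ is $\mathfrak a$.} Then $k[G]y'\cong L$, and $y'$ is $I_1$-invariant. If $V_i$ meets $k[G]y'+V_{\ge i+1}$ trivially, let $V'$ be this sum and put $c:=0$. Otherwise $k[G]y'$ and $V_i$ have the same image modulo $V_{\ge i+1}$. In that case $y'-cy_i\in V':=V_{\ge i+1}$ for some $c\in k$.

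In both situations, $y'-cy_i$ lies in $V'$ and is killed by $\mathfrak a$. Apply Lemma~\ref{lem:up} with this $V'$. The action on $V'$ is unchanged and $\xi_i\in\mathfrak a$, so
\begin{equation}\label{scalar}
\xi_i(y'-cy_i)=0.
\end{equation}
Record \eqref{link} and \eqref{scalar}. This completes stage $i$.

\medskip
For $g\in K\cup K'$ and $x\in\Omega$, the vector $gx$ is eventually constant along the sequence. In the limit we obtain actions of $K$ and $K'$ which extend that of $I$. This is an admissible action of $G$ on $\Omega$. It is the original action on $L$, and it satisfies every recorded identity. For this action, let $\tau:=k[G]y_1\subseteq V$, and let $\pi\subseteq\Omega$ be its preimage. Then $\pi$ is admissible.

By \eqref{link}, $\tau$ contains all the $y_i$. They are linearly independent and $I_1$-invariant, so $\tau$ is not admissible.

A nonzero subrepresentation of $\tau$ contains some $w_j\ne0$. For large $i$ we have $w_j\notin V_{\ge i}$, so the subrepresentation contains $y_1$. Thus $\tau$ is irreducible.

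Finally, let $\phi\in\End_G(\tau)$. Then $\phi(y_1)=w_i$ for some $i$, so $\phi(y_i)=y'$ in the notation of stage $i$. In Case~1, the vectors $y_i$ and $y'$ have different annihilators. So $\phi$ is not injective, and $\phi=0$. In Case~2, \eqref{scalar} shows that $\phi-c$ kills the nonzero vector $\xi_iy_i$. So $\phi=c$.
\end{proof}

\section{The passage to Jacquet modules}

Let $B\subset\SL_2(F)$ be the upper triangular subgroup, with unipotent radical $N$.

\begin{lemma}\label{lem:omega}
There is an exact sequence $0\to\mathbf 1\to\omega\to\omega'\to0$ of admissible representations of $\SL_2(F)$, with $\omega'$ irreducible and $\omega_N=0$.
\end{lemma}

\begin{proof}
In this proof we use the notation of the introduction with $D=F$. Let $J$ and $J'$ be the injective envelopes of the trivial representations of $K$ and $K'$. The multiplicity of $\chi$ in $J^{I_1}$ is that of $\mathbf 1$ in $\Ind_I^K\chi$. By duality, it is unchanged when $\chi$ is replaced by $\chi^{-1}$. Since $\Pi$ inverts $T$, we get $J^{I_1}\cong J'^{I_1}$.

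So there is an $I$-isomorphism $J\cong J'$ which identifies the two socles. This makes $J$ an admissible representation of $\SL_2(F)$ containing $\mathbf 1$. Both socles are trivial, so $S$ and $S'$ kill $J^{I_1}$. By Lemma~\ref{lem:nil}, $SS'$ is locally nilpotent on $J$.

Since $p$ is odd, $\mathfrak{sl}_2(\F_q)$ is perfect, and $[K_1,K_m]$ surjects onto $K_{m+1}/K_{m+2}$ for all $m\geq1$. Thus $I_1$ is topologically finitely generated, and $H^1(I_1,k)$ is finite-dimensional. It follows that the nonzero representation $J/\mathbf 1$ is admissible. Let $\omega'$ be an irreducible subrepresentation of it, and let $\omega$ be the preimage.

The representation $\omega$ has no trivial quotient. Otherwise it would either split or be an extension of $\mathbf 1$ by $\mathbf 1$. In the second case it would also split, because $\SL_2(F)$ is perfect. But its $K$-socle is one-dimensional.

Suppose that $\omega_N\ne0$. Let $\phi$ lie in the image of the nonzero map $\omega\to\Ind_B^{\SL_2(F)}\omega_N$, and let $g\in N$. Then $(g-1)\phi$ vanishes on $B$. Its translate $\phi'$ by a large power of $\beta$ is therefore supported in $BsN_0$. In the expression \eqref{Phi} for $(SS')^j\phi'$, the summands have disjoint supports. Local nilpotence forces $\phi'=0$.

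So $N$ acts trivially on the image, and hence so does $\SL_2(F)$. This contradicts the absence of a trivial quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $R=k$. Part (1) is Theorem~\ref{thm:quot}. For (2), put
\[
\Sigma:=\omega\boxtimes L+\mathbf 1\boxtimes\pi\subseteq\omega\boxtimes\pi.
\]
It is admissible, because $\omega\boxtimes\pi$ is. It has a filtration with quotients $\mathbf 1\boxtimes L$, $\omega'\boxtimes L$, and $\mathbf 1\boxtimes\tau$. These are irreducible, so $\Sigma$ has length three. Taking $N$-coinvariants is right exact, and $(\omega\boxtimes L)_N=0$ by Lemma~\ref{lem:omega}. Hence
\[
\Sigma_N\cong\bigl(\Sigma/(\omega\boxtimes L)\bigr)_N\cong\mathbf 1\boxtimes\tau,
\]
which is irreducible and nonadmissible.

All the irreducible representations above have endomorphism algebra $k$. By the Jacobson density theorem, they remain irreducible over every field extension of $k$. Extension of scalars commutes with invariants and coinvariants. So $\pi\otimes_kR$ and $\Sigma\otimes_kR$ have the required properties.
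\end{proof}

\begin{thebibliography}{AHHV17}
\bibitem[AHHV17]{AHHV17} N.~Abe, G.~Henniart, F.~Herzig, and M.-F.~Vign\'eras, \emph{Questions on mod $p$ representations of reductive $p$-adic groups}, arXiv:1703.02063.
\bibitem[AHV19]{AHV19} N.~Abe, G.~Henniart, and M.-F.~Vign\'eras, \emph{Modulo $p$ representations of reductive $p$-adic groups: functorial properties}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1703.05599.
\bibitem[BP12]{BP12} C.~Breuil and V.~Pa\v sk\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).
\bibitem[CL76]{CL76} R.~W.~Carter and G.~Lusztig, \emph{Modular representations of finite groups of Lie type}, Proc. London Math. Soc. \textbf{32} (1976).
\bibitem[DKK89]{DKK89} C.~De~Concini, V.~Kac, and D.~Kazhdan, \emph{Boson-fermion correspondence over $\mathbb Z$}, in Infinite-dimensional Lie algebras and groups, World Scientific, 1989.
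\bibitem[GLS23]{GLS23} E.~Ghate, D.~Le, and M.~Sheth, \emph{Non-admissible irreducible representations of $p$-adic $\GL_n$ in characteristic $p$}, Represent. Theory \textbf{27} (2023).
\bibitem[GS20]{GS20} E.~Ghate and M.~Sheth, \emph{On non-admissible irreducible modulo $p$ representations of $\GL_2(\mathbb Q_{p^2})$}, C. R. Math. \textbf{358} (2020).
\bibitem[Hu12]{Hu12} Y.~Hu, \emph{Diagrammes canoniques et repr\'esentations modulo $p$ de $\GL_2(F)$}, J. Inst. Math. Jussieu \textbf{11} (2012).
\bibitem[Hua26]{Hua26} D.~Huang, \emph{Non-admissible smooth irreducible representations of $\GL_2(F)$ for totally ramified extensions $F/\mathbb Q_p$}, arXiv:2611.06056.
\bibitem[KR87]{KR87} V.~Kac and A.~Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.
\bibitem[Koz26]{Koz26} K.~Kozio{\l}, \emph{Non-equivalence of pro-$p$-Iwahori invariants}, arXiv:2608.19570.
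\bibitem[Le19]{Le19} D.~Le, \emph{On some nonadmissible smooth irreducible representations for $\GL_2$}, Math. Res. Lett. \textbf{26} (2019).
\bibitem[LS26]{LS26} D.~Le and M.~Singh, \emph{On the existence of nonadmissible irreducible smooth representations of $p$-adic $\GL_n$}, arXiv:2611.05552.
\bibitem[Mat96]{Mat96} O.~Mathieu, \emph{On some modular representations of affine Kac--Moody algebras at the critical level}, Compositio Math. \textbf{102} (1996).
\bibitem[Pa\v s04]{Pas04} V.~Pa\v sk\=unas, \emph{Coefficient systems and supersingular representations of $\GL_2(F)$}, M\'em. Soc. Math. Fr. \textbf{99} (2004).
\bibitem[Ser80]{Ser80} J.-P.~Serre, \emph{Trees}, Springer, 1980.
\end{thebibliography}

\end{document}
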